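# Exact Mean Field Scaling of Avalanches in a Two-Dimensional Sandpile

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the scaling limit of the avalanche sizes in the stochastic, non-conservative sandpile of Bröker and Grassberger on the square lattice. We prove the mean field law $D_n\approx n^{-1/2}\Psi(n\epsilon^2)$ which they inferred from simulations, and obtain $\Psi$ and all moment amplitudes in closed form. We also determine the spatial structure of a large avalanche: it is the occupation measure of super-Brownian motion. At the critical point with open boundaries the cutoff is $L^4$. The main step is a proof that the density converges to a single critical value, independent of the boundary conditions.

---

Mean field exponents for avalanches are usually established by showing that activity seldom returns to a site. This works in high dimensions [1], and directed models can be solved because returns are impossible [2]. For undirected sandpiles in the plane much less is known. Even the finiteness of avalanches in the model of Bak, Tang and Wiesenfeld was proved only recently [3].

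In this note we treat a planar model in which activity returns to a site very often, and which nevertheless has an exact mean field limit. Bröker and Grassberger [4] found this behaviour numerically and compared it with a Bethe lattice approximation, leaving a proof open. We shall see that the mechanism is the absence of strict conservation. The noise accumulated in many topplings hides a change of the initial heights. The stable background then acts on a large avalanche only through its density, and that density is the same before and after the avalanche.

The model is the following. Each site $x$ of a lattice $\Lambda$ has an integer height $z(x)\ge0$. A site with $z(x)\ge2$ topples: it loses two grains, and each of its four neighbours independently gains one with probability $p=\frac12-\epsilon$. An *event* consists in adding one grain at a random site and toppling until all heights are 0 or 1. We consider two geometries, always in the limit $\xi\to\infty$:

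(i) *Periodic.* $\Lambda$ is an $L\times L$ torus, $\xi=\epsilon^{-1/2}$ and $L/\xi\to\infty$. We put $D=\mathbb R^2$ and $\alpha=4$.

(ii) *Open.* $\Lambda=\{1,\dots,L\}^2$, grains leaving $\Lambda$ are lost, $\epsilon=0$ and $\xi=L$. We put $D=(0,1)^2$ and $\alpha=0$.

Let $u(x)$ be the number of topplings at $x$ during one event in the stationary state. Let $|u|=\sum_xu(x)$ and $D_n=\mathbb P(|u|\ge n)$.

**Theorem.** *In the periodic case, if $n\epsilon^2\to\tau\in(0,\infty)$, then*
$$\sqrt n\,D_n\to\Psi(\tau)=\sqrt{2/\pi}\;e^{-8\tau}-4\sqrt\tau\;\mathrm{erfc}\sqrt{8\tau},\tag{1}$$
*and for every integer $k\ge1$*
$$\mathbb E|u|^k\sim(2k-3)!!\,(4\epsilon)^{1-2k}.\tag{2}$$
*In either geometry, let the grain be added at $x_*$, with $x_*/\xi\to\bar x\in D$. Then for every bounded continuous $\ell\ge0$*
$$\xi^2\,\mathbb E\Big[1-\exp\Big(-\xi^{-4}\sum_x\ell(x/\xi)u(x)\Big)\Big]\to\Phi(\bar x),\tag{3}$$
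*where $\Phi$ is the bounded non-negative solution of*
$$\tfrac12\Delta\Phi=\alpha\Phi+\tfrac12\Phi^2-\ell\ \text{ in }D,\qquad\Phi=0\ \text{ on }\partial D.\tag{4}$$
*Finally, the stationary density tends to the same constant $\varrho_c$ in both geometries.*

Equation (4) characterizes the total occupation measure of a super-Brownian excursion [5]. Thus (3) gives the joint law of the numbers of topplings in all macroscopic regions.

We begin with some standard facts. Constants $c,C>0$ may change from line to line. We write $(f,g)=\sum_xf(x)g(x)$, $\|f\|^2=(f,f)$, and $\chi_r(x)=r^{-2}\chi(x/r)$ for a function $\chi$ on the plane. Lattice functions vanish outside $\Lambda$.

Attach to each directed bond a stack of independent Bernoulli($p$) variables $\omega_{yx}(k)$, which say whether the $k$-th toppling of $y$ gives a grain to $x$. If each site $y$ topples $v(y)$ times, a configuration $\eta$ becomes
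$$Z(\eta,v)=\eta-Tv+N(v),\qquad N(v)(x)=\sum_{y\sim x}\sum_{k\le v(y)}(\omega_{yx}(k)-p).\tag{5}$$
Here $T=4\epsilon-p\Delta$, with $\Delta$ the lattice Laplacian. The Green function $G=T^{-1}\ge0$ satisfies $G1\le C\xi^2$. More precisely, $G1_F(x)\le C\xi^2e^{-c\,\mathrm{dist}(x,F)/\xi}$.

The *odometer* $u$ of $\eta$, i.e. the vector of toppling numbers needed to stabilize it, does not depend on the order of topplings. It is the least $v\ge0$ with $Z(\eta,v)\le1$, and so it increases with $\eta$ and $\omega$ [6,7]. There is also a local version: if $Z(\eta,v)\le1$ on a set $S$ and $u\le v$ on its outer boundary, then $u\le v$ on $S$. Indeed, the first toppling in $S$ to exceed $v$ would occur at a stable site.

The transition matrices $\mathcal P_x$ for an addition at $x$ commute. The stationary law $\pi$ is unique, since the full configuration can be reached from every state. Hence $\pi\mathcal P_x=\pi$ for every $x$.

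If topplings are performed one at a time, $(\varphi,N(v))$ is a martingale for every $\varphi$. Taking $\varphi=G1$ in (5) shows that $|u|$ has finite moments. We also get $\mathbb Eu\le G\eta$, and $\mathbb Eu=Gf$ when grains $f$ are added to the stationary state. By Hoeffding's lemma,
$$\exp\Big[(\varphi,N(v))-\tfrac18\sum_yv(y)\sum_{x\sim y}\varphi(x)^2\Big]\tag{6}$$
is a supermartingale. Both martingale properties persist if only some topplings are counted, provided each is selected before its stack entries are read.

In particular, let $\chi$ be smooth with compact support, let $r\le\xi$, and let $r^4V$ be the number of counted topplings on or next to the support of $\chi_r$. Their contribution to $(\chi_r,Z)$ has drift and quadratic variation at most $CV$. Doob's inequality gives, for $\gamma<1$,
$$\mathbb P\big(V\le\gamma,\text{ and this contribution exceeds }\gamma^{1/4}\text{ in modulus at some time}\big)\le C\gamma^{1/2}.\tag{7}$$

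We need three tools. The first expresses the loss of memory. Denote by $x^+$ the right neighbour of $x$.

**(A)** *Let $s\ge0$ be integer valued, with $S^+=\{x^+:s(x)>0\}\subset\Lambda$, and let $h\ge1$ be an integer. Let $(u,z')$ and $(\tilde u,\tilde z)$ be the odometers and final states of $\eta$ and $\eta+s$. Then for every set $\mathcal O$ of outcomes*
$$\mathbb P\big(u\ge h\text{ on }S^+,\ (\tilde u,\tilde z)\in\mathcal O\big)\le\mathbb P\big(u\ge h\text{ on }S^+,\ (u,z')\in\mathcal O\big)+C\|s\|/\sqrt h.$$

We may assume $\|s\|^2\le h$. For each $x$, choose uniformly a set $I_x$ of $s(x)$ positions among the first $h$ in the stack from $x^+$ to $x$. Overwrite these entries with zeros to get $\omega^0$, or with ones to get $\omega^1$. For $\frac13\le p\le\frac12$, the likelihood ratio of either $\omega^0$ or $\omega^1$ with respect to $\omega$ has second moment at most
$$\prod_x\mathbb E\,3^{|I_x\cap I'_x|}\le\prod_x(1+2s(x)/h)^{s(x)}\le e^{2\|s\|^2/h},\tag{8}$$
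where $I'$ is an independent copy of $I$. Both laws are therefore within $C\|s\|/\sqrt h$ of that of $\omega$ in total variation.

Now $Z^{\omega^1}(\eta,v)\le Z^{\omega^0}(\eta+s,v)$, with equality if $v\ge h$ on $S^+$. Suppose that the odometer of $(\eta,\omega^0)$ is at least $h$ on $S^+$. Then so is that of $(\eta,\omega^1)$. By minimality, $(\eta,\omega^1)$ and $(\eta+s,\omega^0)$ then have the same odometer and final state. So the first event in (A) for $\omega^0$ implies the second for $\omega^1$, which proves (A).

The other two tools concern the regularity of the odometer. They hold for lengths $l,r\ge8$ with $\epsilon l^2,\epsilon r^2\le c_0$, where $c_0$ is a small constant. Balls $B_r$ refer to the graph distance.

**(B)** *If $\eta\ge a$ on a square of side $l$, then $u\ge cal^2$ on the concentric square of side $l/2$, with probability at least $1-C/a$.*

**(C)** *If $B_{2r}\subset\Lambda$, then for every $\eta$*
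$$\max_{B_r}u\le C\min_{B_r}u+Cr\|\eta1_{B_{2r}}\|+\Gamma r^2,\qquad\Gamma\ge0,\quad\mathbb E\Gamma\le C.$$

To prove them, let $g_S$ be the Dirichlet Green function of $-\Delta$ in a set $S$. For a square of side $l$, the sine expansion gives
$$\sum_yg_S(x,y)^2\le Cl^2,\qquad\sum_y[g_S(x,y)-g_S(x',y)]^2\le Cl|x-x'|.$$
By (6), the field $g_SN(u\wedge h)/(l\sqrt h)$ is sub-Gaussian, with increments of order $(|x-x'|/l)^{1/2}$. Dudley's chaining inequality [8] bounds every moment of its maximum, uniformly in $l$ and $h$. Consequently
$$\Gamma_S=1+\sum_{h=l^2,2l^2,4l^2,\dots}l^{-1/2}h^{-3/4}\max|g_SN(u\wedge h)|$$
has uniformly bounded moments.

Let $B\subset S\cap\Lambda$, and let $U$ be the maximum of $u$ on $B$ and its outer boundary. Let $H$ be harmonic in $B$ with boundary values $u$. By (5), $p(u-H)=g_B(\eta-z'-4\epsilon u+N(u))$. The maximum principle gives $\max|g_BF|\le2\max|g_SF|$ for any $F$. We use the first $h\ge U$ in $\Gamma_S$ and apply Young's inequality. For any fixed $\theta>0$, if $\epsilon l^2$ is small enough, this gives
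$$|u-H-p^{-1}g_B\eta|\le\theta U+C_\theta\Gamma_S^4l^2.\tag{9}$$

For (B), bound $u$ from below by the odometer of $a1_S$ with topplings restricted to the square $S$. For this odometer (9) holds with $B=S$ and $H=0$. We have $g_S1\le Cl^2$ everywhere and $g_S1\ge cl^2$ on the central square. So $U\le C(a+\Gamma_S^4)l^2$, and for small $\theta$ the odometer is at least $(ca-C\Gamma_S^4)l^2$ on the central square. Markov's inequality finishes the proof.

For (C), consider the squares which meet $B_{2r}$, have dyadic side $l\le32r$, and have a corner on the grid of mesh $l/2$. Put $\Gamma=\sum_S(l/r)^3\Gamma_S^4$, so that $\mathbb E\Gamma\le C$, and put $W=r\|\eta1_{B_{2r}}\|+\Gamma r^2$. Every ball $B_M(y)\subset B_{2r}$ with $M\ge1$ lies in one of these squares, of side comparable to $M$. We apply (9) to its interior, and Harnack's inequality [9] to $H$:
$$u(x)\le Cu(y)+C\theta\max_{B_M(y)}u+C_\theta\frac rMW\qquad\text{if }|x-y|\le\frac{M+1}2.\tag{10}$$

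Let $d(x)$ be the distance from $x$ to the complement of $B_{2r}$. Let $x$ maximize $d^ku$ over $B_{2r}$, where $k$ is a large constant. There are two cases.

If $d(x)\le r/2$, move $m=\lceil d(x)/2\rceil$ steps towards the centre to reach $y$, and take $M=2m-1$. Then $u(y)\le(2/3)^ku(x)$, and $u\le2^ku(x)$ on $B_M(y)$. Choosing first $k$ and then $\theta$, we get $u(x)\le CWr/d(x)$ from (10). Hence $\max_{B_r}u\le(d(x)/r)^ku(x)\le CW$.

If $d(x)>r/2$, then $u\le Cu(x)$ wherever $d\ge r/4$. A bounded number of applications of (10) with $M=\lfloor r/4\rfloor$ leads from $x$ to any point of $B_r$. For small $\theta$ they give $u(x)\le C\min_{B_r}u+\frac12u(x)+CW$. This proves (C).

We can now study the density. Call a law $\nu$ on stable configurations *nearly invariant* at $x$ if $\nu\mathcal P_x$ and $\nu$ differ by at most $\xi^{-1/4}$ in total variation.

**(D)** *There is a constant $\varrho_c$ with the following property, in both geometries. Let $Q\subset\Lambda$ be squares whose sides tend to infinity, and let $\nu$ be nearly invariant at all sites of $Q$. Then the mean height in $Q$ tends to $\varrho_c$ in probability.*

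Place the origin at a uniformly random site of $Q$. Along a subsequence, a sample $\zeta$ from $\nu$ then converges locally in law to a translation invariant random configuration on $\mathbb Z^2$. Fix a smooth $\chi\ge0$ of integral one which is positive exactly on the open unit disc. By the ergodic theorem, the limiting configuration satisfies $(\chi_r,\zeta)\to\varrho(\zeta)$ in mean square as $r\to\infty$, where $\varrho(\zeta)$ might be random.

The mean height in $Q$ is, up to $o(1)$, the average of $(\chi_r,\zeta)$ over the position of the origin. It therefore suffices to show that $\varrho(\zeta)$ is one and the same constant for all such limits. We do so in three steps. In all of them $\xi\to\infty$ first, with everything else fixed.

The first step bounds the response to a local addition $f\ge0$. Add $f$ repeatedly, stabilizing each time. Let $X_j$ be the minimum of the $j$-th odometer on $\{x^+:f(x)>0\}$. The $t$ events
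$$\{X_j\ge h;\ X_{j+1},\dots,X_{j+t-1}<h\},\qquad1\le j\le t,$$
are disjoint, and their probabilities differ by at most $C_ft\xi^{-1/4}$. If $X_1\ge h$ and the first of these events fails, the total odometer of the first $t$ additions has minimum at least $2h$. Thus (A), with $s=(t-1)f$, gives
$$\mathbb P(X_1\ge h)\le\mathbb P(X_1\ge2h)+\frac1t+C_ft\xi^{-1/4}+\frac{Ct\|f\|}{\sqrt h}.$$
Take $t=\lceil\min(h^{1/4}\|f\|^{-1/2},\xi^{1/8})\rceil$ and sum over dyadic $h$ from $M\|f\|^2$ to $\xi^3$. Since $\mathbb EX_1\le C_f\xi^2$, we find
$$\limsup_{\xi\to\infty}\mathbb P(X_1\ge M\|f\|^2)\le CM^{-1/4}.\tag{11}$$
Write $S_k=[-kr,kr]^2$. Together with (C), eq. (11) shows that *for additions $f\le a1_{S_5}$ with $a$ fixed, $r^{-2}\max_{S_5}u$ is bounded in probability, uniformly in $r$.*

The second step shows that local additions preserve the density. Let $\zeta^f$ be the stabilization of $\zeta+f$. We claim that for every $\delta>0$
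$$\lim_{r\to\infty}\ \sup_f\ \limsup_{\xi\to\infty}\mathbb P\big(|(\chi_r,\zeta^f-\zeta)|>\delta\big)=0,\tag{12}$$
where the supremum is over finitely supported $f\ge0$.

Fix $f$, and let $R^4V_j$ count the topplings in $B_{2R}$ caused by its $j$-th addition. For fixed $t$ and large $R$, eq. (11) for $tf$ and (C) give $\mathbb P(V_1+\dots+V_t>M)\le C/M$, with $C$ independent of $t$. The $V_j$ have asymptotically the same law, so $\mathbb P(V_1>\gamma)\le C/M+M/(\gamma t)+o(1)$. Hence $V_1\to0$ in probability as $R\to\infty$. By (7), so does $(\chi_R,\zeta^f-\zeta)$. Finally, $\zeta^f$ and $\zeta$ have the same limit law. Replacing $\chi_R$ by $\chi_r$ thus makes two errors, each distributed in the limit like $(\chi_r,\zeta)-\varrho(\zeta)$. This proves (12).

The third step compares independent samples $\zeta_1,\zeta_2$ from any two of our sequences. The idea is to place the odometer of the second system above that of the first, in a strongly dissipative region. There the extra topplings cannot build up a higher density.

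We stabilize
$$\eta_1=\zeta_1+a1_{S_5},\qquad\eta_2=\zeta_2+(a+1)1_{S_5}+b1_{S_5\setminus S_3},$$
using the following stacks.

(a) Those leaving $S_5\setminus S_2$ are coupled so that their first $r^3$ entries agree in the two systems, with probability tending to one. This is possible since both values of $p$ tend to $\frac12$.

(b) Those leaving $S_2$ are common to both systems, and have the reduced parameter $\frac12-\kappa/r^2$.

(c) For $x\in S_1$ we then overwrite $s(x)=\eta_2(x)-\eta_1(x)\in\{0,1,2\}$ of the first $h$ entries, as in the proof of (A). We use ones in system 1 and zeros in system 2, at the same positions.

Call the odometers $u_j$, the final states $\zeta_j'$, and the configurations (5) $Z_j(v)$. Each $u_j$ is dominated by the odometer of $\eta_j+2\cdot1_{S_5}$ with unmodified stacks. The first step therefore bounds it independently of $\kappa$ and $h$.

Given $\delta\in(0,1)$, we choose the constants in the following order.

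1. Take $a$ such that (B) fails with probability at most $\delta^2$.
2. Take $M_1$ such that $u_1\le M_1r^2$ on $S_5$ with probability at least $1-\delta$.
3. Using (B) on a bounded number of squares in $S_5\setminus S_3$, take $b$ such that $u_2\ge M_1r^2$ on the outer boundary of $S_4$ with probability at least $1-\delta$.
4. Take $M_2$ such that $u_2\le M_2r^2$ on $S_5$ with probability at least $1-\delta$.
5. Take $\kappa$ such that $J:=\frac12\Delta\chi-4\kappa\chi+\chi^2/(2\delta^2)\le\delta/M_2$ everywhere. This is possible because $\Delta\chi=0$ where $\chi=0$.
6. Take $l=\lfloor\vartheta r\rfloor$, with $\vartheta\le\frac12$ and $\kappa\vartheta^2\le c_0$, and take $h=\lfloor cal^2\rfloor$. By (B), $\mathbb P(u_1(x^+)<h)\le\delta^2$ for each $x\in S_1$.

On the events in 2–4 and (a), we have $Z_1(u_2)\le Z_2(u_2)\le1$ on $S_4$ for large $r$. The local comparison then gives $w=u_2-u_1\ge0$ on $S_4$. On $S_1$ we write
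$$\zeta_2'-\zeta_1'=[Z_2(u_1)-Z_1(u_1)]+[Z_2(u_2)-Z_2(u_1)].$$
The first bracket is at most 2, and it vanishes at $x$ if $u_1(x^+)\ge h$. Its pairing with $\chi_r$ is therefore at most $\delta$, except with probability $C\delta$.

The second bracket can only increase if we undo the overwriting. Run system 1 first, and in system 2 count only the topplings beyond $u_1$. These read fresh entries. By (5), and by (6) with $\varphi=\chi_r/\delta^2$, the pairing of this bracket with $\chi_r$ is at most
$$\delta+r^{-4}\sum_{y\in S_2}w(y)\,[J(y/r)+o(1)]\le C\delta,$$
except with probability $e^{-1/\delta}$. Altogether, for large $r$,
$$\mathbb P\big((\chi_r,\zeta_2'-\zeta_1')>C\delta\big)\le C\delta,\tag{13}$$
with $C$ independent of $\delta$.

On the other hand, (12) survives the modification of the stacks. For (c) the bound (8) is uniform in $r$, since $\|s\|^2\le Cr^2$ and $h$ is of order $r^2$. For (b), only the first $Mr^2$ entries of each stack matter, up to an event whose probability is arbitrarily small for large $M$. The likelihood ratio of these entries has second moment at most $(1+C\kappa^2r^{-4})^{CMr^4}$, which is again bounded. By the Cauchy–Schwarz inequality, events of vanishing probability keep this property. Hence $(\chi_r,\zeta_j'-\zeta_j)\to0$ in probability.

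Letting $r\to\infty$ and then $\delta\to0$ in (13), we get $\varrho(\zeta_2)\le\varrho(\zeta_1)$ almost surely. By symmetry the two are equal. Being independent, they are constant. This proves (D), and with $\nu=\pi$ the last assertion of the theorem.

Statement (D) for $\pi$ is not yet enough. An avalanche of size $\xi^4$ has probability of order $\xi^{-2}$, and it might leave an untypical state behind. To exclude this, add $K=\lceil\xi^2\rceil$ grains successively at $x_*$. Let $z_0,\dots,z_K$ be the stable states, each with law $\pi$.

**(E)** *For continuous $\chi$ with compact support in $D$, $\ \max_{k\le K}|(\chi_\xi,z_k-\varrho_c)|\to0$ in probability.*

As stable heights are bounded, it suffices to treat functions $\chi$ which are cubes of smooth non-negative functions with compact support in $D\setminus\{\bar x\}$. Choose a smooth $\beta$ with $0\le\beta\le1$ and compact support in $D$, equal to 1 near the support of $\chi$. Let $F\subset D$ be a compact neighbourhood of the support of $\beta$. We write $o_P(1)$ for terms tending to zero in probability.

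Let $Z$ be the configuration at any stopping time, possibly in the middle of one of the $K$ avalanches. We first show that
$$(\chi_\xi,Z-\varrho_c)\ge-o_P(1).\tag{14}$$
For $\varphi\ge0$ define
$$\mathcal R\varphi(y)=\sum_{x\sim y}\big[\ln(1-p+pe^{-\varphi(x)})+p\varphi(x)\big]=\tfrac12p(1-p)\sum_{x\sim y}\varphi(x)^2\,[1+O(\varphi(x))].$$
This is non-negative. Averaging over a single toppling shows that
$$\exp[-(\varphi,Z(\eta,v))-(T\varphi+\mathcal R\varphi,v)]\tag{15}$$
is a martingale.

Given $\delta$, choose $t$ with $\frac12\Delta\chi-\frac14t\chi^2\le\delta$. Put $\varphi=t\chi_\xi+\varphi_0$, where $\varphi_0=2\delta t\xi^{-4}G1_{\xi F}$. Then $T\varphi+\mathcal R\varphi\ge0$ for large $\xi$, so that
$$e^{-(\varphi,Z)-K\varphi(x_*)}\le\mathbb E\big[e^{-(\varphi,z_K)}\mid\text{past}\big]\le\mathbb E\big[e^{-t(\chi_\xi,z_K)}\mid\text{past}\big].$$
By (D), the right side tends to $\exp(-t\varrho_c\int\chi)$ in probability. Moreover $K\varphi(x_*)\le C\delta t$, and $\mathbb E(\varphi_0,Z)\le C\delta t$ because $T\varphi_0\ge0$. Taking logarithms, dividing by $t$ and letting $\delta\to0$ gives (14).

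Next we show that completing an avalanche does not raise the density. If $z'$ is the stabilization of $Z$, then
$$(\chi_\xi,z'-Z)\le o_P(1).\tag{16}$$
Fix $\delta>0$. For a large integer $A$, cover the support of $\chi_\xi$ by square cells of side $\xi/A$, and subdivide each cell repeatedly into $A^2$ parts. Call a cell *covered* if the odometer of $Z$ is at least $\xi$ throughout it. The expected fraction $q_j$ of covered cells of side $\xi A^{-j}$ is non-decreasing in $j$. Given $M$, some $j\le M$ therefore has $q_{j+1}-q_j\le1/M$. We fix this $j$ along a subsequence and work with cells $Q$ of side $l=\xi A^{-j}$.

First stabilize only the sites whose neighbours all lie in their own cell. Call the result $\hat Z$, and call its odometer $\hat u$. By (5), tested against $\beta$, the expected mass of $Z$ in the cells is at most $C\xi^2$. This preliminary stage thus takes at most $Cl^2\xi^2\le C\xi^4/A^2$ topplings on average. By (7), its effect on $(\chi_\xi,Z)$ is arbitrarily small in probability when $A$ is large.

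Let $\psi\le1$ be the cube of a smooth non-negative function, with compact support in the open unit square and $\int\psi\ge1-\delta$. Let $\psi_Q$ be its copy fitted to $Q$. Let $Q'$ be a concentric square, a fixed factor smaller than $Q$, containing a neighbourhood of the support of $\psi_Q$. Since $\hat Z\ge0$ and $z'\le1$,
$$(\chi_\xi,z'-\hat Z)\le C\delta+\sum_QE_Q,\qquad E_Q=(\chi_\xi\psi_Q,z'-\hat Z),\qquad|E_Q|\le C(l/\xi)^2.$$
There are three kinds of cells.

*Covered cells.* Condition on $Z$ and on $Q$ being covered. We may ignore those $Z$ for which covering has probability below $\xi^{-1/8}$. For the others, apply (A) with one added grain and $h=\lceil\xi\rceil$, including the covering of $Q$ in the definition of $\mathcal O$. It shows that the conditional law of $z'$ is nearly invariant on $Q'$. By (D), applied to subsquares of $Q'$, the density of $z'$ there is $\varrho_c$. This is uniform in $Z$, because (D) holds for every sequence of laws. By (14) for $\hat Z$, the positive part of $E_Q$ is $o_P(1)$ on the event that $Q$ is covered.

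*Quiet cells.* These are the cells with $\sum_{Q'}\hat u\le\gamma l^4$. By (7) at scale $l$, their expected total contribution to $\sum|E_Q|$ is at most $\delta$ if $\gamma=\gamma(\delta)$ is small. This choice does not depend on $A$ or $j$.

*The remaining cells.* Let $q$ be their expected fraction. Since $\hat Z$ is stable inside $Q$, a finite chain of applications of (C) gives $\max_{Q'}\hat u\le C_\delta(\min_{Q'}\hat u+l^2)$ with probability at least $1-\delta$. If moreover $Q$ is not quiet, the maximum of $\hat u$ on $Q'$ is at most a constant times its mean. So $\hat u\ge\gamma l^2/2$ at a set of sites of $Q'$ which fills a fraction $c_\delta>0$ of $Q$. By (C) at scale $l/A$, a given subcell contains such a site without being covered with probability at most $C/(\gamma A^2)$. Therefore
$$1/M\ge q_{j+1}-q_j\ge c_\delta(q-\delta)-C/(\gamma A^2),$$
and $q\le2\delta$ for large $A$ and $M$.

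Adding up, the positive part of $(\chi_\xi,z'-\hat Z)$ has expectation at most $C\delta+o(1)$. This proves (16).

We can apply (16) only to a bounded number of avalanches, so we must still show that the many small ones do not matter. Put $[v]=\xi^{-4}\sum_{x\in\xi F}v(x)$. For one stationary event, $\mathbb E[u]\le C\xi^{-2}$. Call the avalanche *large* if $[u]\ge\gamma$. Its *initial stage* lasts until its running odometer $v$ has $[v]\ge\gamma$, or until it stops. Let $\xi^4V$ count the topplings of this stage on or next to the support of $\chi_\xi$. We claim that
$$\lim_{\gamma\to0}\limsup_{\xi\to\infty}\xi^2\,\mathbb EV=0.\tag{17}$$

Let $k$ range over the wave vectors of a fixed square containing $F$. Put $e_k(x)=\beta(x)e^{ik\cdot x}$. Let $Y_k$ and $Y_k'$ be the values of $((e_k)_\xi,z)$ before and after the event. Let $w_k$ be the coefficients of the two-dimensional product Fejér kernel of order $M$. This kernel is positive and $0\le z\le1$. So for large $\xi$ both $\sum_kw_k\overline{Y_k}e^{ik\cdot x}$ and $\sum_kw_k|Y_k|^2$ are bounded by a constant independent of $M$.

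By stationarity, $\mathbb E|Y_k'-Y_k|^2=-2\,\mathrm{Re}\,\mathbb E\,\overline{Y_k}(Y_k'-Y_k)$. We insert (5), whose noise term has conditional mean zero, and use $(\alpha-\frac12\Delta)e_k=\frac12|k|^2e_k+O(|k|)$. This gives
$$\xi^2\sum_{k\ne0}\frac{w_k}{|k|^2}\mathbb E|Y_k'-Y_k|^2\le C+C\sup_z\sum_{k\ne0}\frac{w_k|Y_k|}{|k|}\le C\sqrt{\ln M}.\tag{18}$$

Now let $N_k=((e_k)_\xi,N(v))$ at the end of the initial stage. Then $\mathbb E|N_k|^2\ge c\,\mathbb EV$. If the avalanche is not large, (5) gives $|N_k|\le|Y_k'-Y_k|+C_k([u]+\xi^{-2})$, with $[u]^2\le\gamma[u]$. For large avalanches we use the Cauchy–Schwarz inequality, together with Burkholder's inequality $\mathbb E|N_k|^4\le C\,\mathbb E[v]^2\le C\gamma\xi^{-2}$. Thus
$$c\,\xi^2\mathbb EV\le\xi^2\mathbb E|Y_k'-Y_k|^2+C_k\gamma+C\big(\gamma\xi^2\mathbb P([u]\ge\gamma)\big)^{1/2}+o(1).$$

The sum of $\gamma\xi^2\mathbb P([u]\ge\gamma)$ over dyadic $\gamma$ is bounded. Among sufficiently many small dyadic values there is therefore one for which both error terms are as small as we please. Since $V$ increases with $\gamma$, the resulting bound holds for all smaller values as well. Averaging over $k$ with the weights $w_k/|k|^2$, whose sum is at least $c\ln M$, and using (18), we see that the limit in (17) is at most $C/\sqrt{\ln M}$. Since $M$ is arbitrary, (17) follows.

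We can now finish (E). The lower bound is (14), applied at the first $k$ at which it would fail. For the upper bound, split $(\chi_\xi,z_k-z_0)$ into the contributions of the initial stages and of the completions of large avalanches. By (17) and (7), the former is small uniformly in $k$ when $\gamma$ is small. For fixed $\gamma$ the expected number of large avalanches is at most $C/\gamma$, and (16) applies to each of them. Together with (D) for $z_0$, this proves (E).

The avalanche distribution now follows from an exact identity. Assume first, in the periodic case, that $\ell$ has compact support. Put $\lambda(x)=\xi^{-4}\ell(x/\xi)$. The equation
$$T\varphi+\mathcal R\varphi=\lambda\tag{19}$$
says that $\varphi$ is a fixed point of the increasing map $\varphi\mapsto\frac12[\lambda-\sum_{x\sim\,\cdot}\ln(1-p+pe^{-\varphi(x)})]$. Iteration from zero yields a solution with $0\le\varphi\le G\lambda\le C\xi^{-2}$.

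This solution has $|\Delta\varphi|\le C\xi^{-4}$. The interior difference estimates [9] then make $\xi^2\varphi(\xi\,\cdot)$ locally equicontinuous. The bound $G\lambda$ makes it decay exponentially in case (i), and vanish uniformly at $\partial D$ in case (ii). Every limit point solves (4), whose bounded non-negative solution is unique by the maximum principle. Hence $\xi^2\varphi(\xi\,\cdot)\to\Phi$, uniformly and in $L^1$.

For this $\varphi$ the martingale (15) is bounded. Let $u_k$ be the odometer of the $k$-th event. Optional stopping gives $\mathbb E\,e^{-(\varphi,z_k)-(\lambda,u_k)}=e^{-\varphi(x_*)}\mathbb E\,e^{-(\varphi,z_{k-1})}$. By stationarity,
$$\mathbb E\sum_{k=1}^Ke^{-(\varphi,z_k)}\big(1-e^{-(\lambda,u_k)}\big)=K\big(1-e^{-\varphi(x_*)}\big)\,\mathbb E\,e^{-(\varphi,z_0)}.\tag{20}$$
By (E), all the factors $e^{-(\varphi,z_k)}$ converge in probability, simultaneously, to the same positive constant $\exp(-\varrho_c\int\Phi)$. They cancel from (20), provided that $\sum_k(\lambda,u_k)$ is uniformly integrable.

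To check this, let $U=\sum_ku_k$, and divide $\Lambda$ into blocks $b$ with sides of order $\xi$. Put $W_b=\xi^{-4}(1_b,U)$ and $\psi_b=\xi^{-4}G1_b$. By (5),
$$W_b=(\psi_b,K\delta_{x_*}+z_0-z_K)+(\psi_b,N(U)).$$
The first term is bounded. The second has quadratic variation at most $C\sum_{b'}e^{-c\,\mathrm{dist}(b,b')/\xi}W_{b'}$. By Burkholder's inequality, $m_q=\max_b(\mathbb EW_b^q)^{1/q}$ satisfies $m_q\le C_q(1+\sqrt{m_q})$ for $q\ge2$, and is thus bounded. Also $\mathbb EW_b\le Ce^{-c\,\mathrm{dist}(b,x_*)/\xi}$. Interpolating between these bounds and summing over blocks, we obtain for all $q\ge1$
$$K\,\mathbb E|u|^q\le\mathbb E|U|^q\le C_q\xi^{4q}.\tag{21}$$

This gives the uniform integrability, and (20) becomes (3). In the periodic case, cutting off a bounded $\ell$ at radius $R$ changes the left side of (3) by at most $Ce^{-cR}$, since $\mathbb Eu=G\delta_{x_*}$. The maximum principle gives the same bound for the right side. So (3) holds as stated.

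It remains to read off the size distribution. Consider the measures $\xi^2s\,\mathbb P(|u|/\xi^4\in ds)$. By (21) their masses and all their moments are bounded. By (3) with constant $\ell$, every limit $\mu$ satisfies
$$\int\frac{1-e^{-\ell s}}s\,\mu(ds)=\Phi(\bar x).\tag{22}$$
Differentiating in $\ell$ gives the Laplace transform of $\mu$. The measures therefore converge, together with their moments.

In the periodic case the position of $x_*$ is irrelevant, and $\Phi=\sqrt{16+2\ell}-4$. Hence $\mu(ds)=(2\pi s)^{-1/2}e^{-8s}ds$, and
$$\epsilon^{-1}D_n\to\int_\tau^\infty\frac{e^{-8s}}{\sqrt{2\pi s^3}}\,ds.$$
An integration by parts gives (1), and the moments of $\mu$ give (2). This completes the proof of the theorem.

We can compare (1) with the Bethe lattice approximation of [4], which has a free ratio $a'/a$. In the scaling limit that approximation gives $b\Psi(b^2\tau)$, where $b=4a\varrho/\sqrt\sigma$ in the notation of [4], evaluated at the critical point. The two choices made there, $a'=0$ and $a'=0.1a$, correspond to $b=\sqrt{32/27}\approx1.09$ and $b\approx1.005$. The exact value is $b=1$, and it does not involve $\varrho_c$.

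Finally we consider the open square with uniform driving. By (21) we may average (22) over $\bar x$. For constant $\ell$, the function $w=1-\Phi/\sqrt{2\ell}$ lies in $[0,1]$ and satisfies $\Delta w\ge\sqrt{2\ell}\,w$. So $w\to0$ inside $D$ as $\ell\to\infty$, and $\int_D\Phi\sim\sqrt{2\ell}$. The averaged measure $\mu$ is therefore non-zero and has no atom at zero. It follows that
$$\mathbb E|u|^k\sim c_kL^{4k-2},\qquad0<c_k<\infty,$$
which extends the law $\mathbb E|u|\propto L^2$ of [4] to all moments. Moreover, when $n/L^4\to\tau$, $\sqrt n\,D_n$ tends to $\sqrt\tau\int_\tau^\infty s^{-1}\mu(ds)$ at every continuity point of this function. By Karamata's Tauberian theorem, this scaling function tends to $\sqrt{2/\pi}$ as $\tau\to0$, just as $\Psi$ does.

In summary, the sizes and shapes of large avalanches in this two-dimensional model are exactly those of a branching diffusion. The size exponent is $3/2$, the linear extent is $\epsilon^{-1/2}$, and the cutoff is $\epsilon^{-2}$ or $L^4$. These statements concern the scaling limit. The pure power law $D_n\approx\sqrt{2/(\pi n)}$ is obtained by letting $\tau\to0$ afterwards, and we have not proved it uniformly for all $1\ll n\ll\xi^4$. We have not computed $\varrho_c$, for which the simulations of [4] gave about 0.6483. Nor have we treated durations, which depend on the order of topplings and for which [4] reported a small deviation from mean field theory.

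Several parts of the picture come from earlier work. Sandpiles with fluctuating conservation were simulated by Manna, Kiss and Kertész [10]. Mean field exponents caused by local noise were also seen numerically by Moosavi and Montakhab [11]. Reading the odometer as a pinned interface is a familiar idea [12]. In that language (5) is a lattice analogue of the Brownian force model, for which the size law behind (1) and the equation (4) are known [13,14]. The equivalence of that model with super-Brownian motion was pointed out by Le Doussal [15], and the martingale (15) is the usual one for branching processes. What is new here is the proof that the sandpile, with its threshold and its correlated stationary background, has this limit.

Convergence of the stationary density is the main difficulty. For activated random walk it was proved in one dimension [16], and density estimates were used there to obtain lower bounds on avalanches [17]. Our argument is different, and it needs the non-conservative noise. The disjoint events leading to (11) are those of Kac's recurrence argument [18]. The use of a perturbation whose cost stays bounded on all scales in two dimensions is in the spirit of Aizenman and Wehr [19].
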